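\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bM{\mathbb{M}}
\newcommand\bS{\mathbb{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Strong solutions and the two-point motion]
{On strong solutions of It\^o equations with $D\sigma$ and $b$
in parabolic Morrey classes: a proof by the two-point motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10, 35K10}

\begin{abstract}
We give a short proof of N.V.~Krylov's theorem on the existence and
conditional uniqueness of strong solutions of It\^o equations whose
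drift and diffusion gradient are small in a critical space-time Morrey
norm. It is based on a weighted $L_2$-inequality for two diffusions
driven by the same noise. Harnack's inequality, Wiener chaos expansions,
moment estimates for the derivative of the flow, and Malliavin calculus
are not needed. An additional drift of class $L_2$ in time and
$L_\infty$ in space is allowed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1\ge d\ge2$ and a number $\delta\in(0,1]$, and let
$\bS_\delta$ be the set of symmetric $d\times d$-matrices with spectrum
in $[\delta,\delta^{-1}]$. Take Borel functions $\sigma,b,\cB$ of
$(t,x)\in\bR^{d+1}$, where $\sigma$ is $d\times d_1$-matrix valued and
$b,\cB$ are $\bR^d$-valued. We assume that $a:=\sigma\sigma^*$ is
$\bS_\delta$-valued, that the Sobolev gradient $D\sigma$ in $x$ is locally
summable, and that
$$
h(t):=\sup_x|\cB(t,x)|\quad\text{belongs to}\quad L_2(\bR).
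$$
Given a $d_1$-dimensional Wiener process $w_t$ on a complete filtered
probability space, consider the equation
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sigma(s,x_s)\,dw_s+\int_0^t(b+\cB)(s,x_s)\,ds .
\end{equation}
Its solution is {\em strong\/} if it is adapted to the completed
filtration $\cF^w_t$ of $w$.

Let $B_r(x)$ be the open ball of radius $r$ centered at $x$, let
$C_r(t,x)=[t,t+r^2)\times B_r(x)$, and let $\bC_r$ be the family of all
such cylinders. With $\fint$ standing for the average, put
$$
\|f\|_{E_{p,p,\beta}}=\sup_{r\le1,\,C\in\bC_r}
r^\beta\Big(\fint_C|f|^p\Big)^{1/p},
$$
$$
\mu(p_0,\rho)=\sup_{r\le\rho,\,C\in\bC_r}
r\Big(\fint_C(|D\sigma|+|b|)^{p_0}\Big)^{1/p_0}.
$$

\begin{definition}
Let $p_0\in(2,d+2]$, $\beta\in(1,2)$, and $p=p_0/\beta$. A solution
of \eqref{sde} is {\em $(p_0,\beta)$-admissible\/} if for each $T<\infty$
there is $N<\infty$ such that, for all Borel $f\ge0$,
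\begin{equation}\label{adm}
E\int_0^Tf(t,x_t)\,dt\le N\|f\|_{E_{p,p,\beta}} .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
There are numbers $\theta(d,\delta,p_0,\beta)>0$, defined for
$p_0\in(2,d+2]$ and $\beta\in(1,2)$, with the following property. Call
the pair $(p_0,\beta)$ good if
$\mu(p_0,\rho)\le\theta(d,\delta,p_0,\beta)$ for some $\rho>0$, and suppose
that a good pair exists. Then, for every $x_0\in\bR^d$,

(i) equation \eqref{sde} has a strong solution which is
$(p_0,\beta)$-admissible for all good pairs;

(ii) any solution which is $(p_0,\beta)$-admissible for at least one good
pair is indistinguishable from the solution in (i).
\end{theorem}

\begin{remark}
Theorem \ref{main} contains both theorems on strong solvability in
Krylov's book \cite{Kr}, namely Theorem 6.6.5 ($\cB=0$) and Theorem 6.8.2
($\cB\ne0$). There \eqref{adm} is written with a mixed norm
$E_{q,p,\beta}$, where $2<q=q_0/\beta\le p=p_0/\beta$. For either order of
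integration in that norm, H\"older's inequality gives
$$
\|f\|_{E_{q,q,\beta}}\le\|f\|_{E_{q,p,\beta}}\le\|f\|_{E_{p,p,\beta}},
\qquad \mu(q_0,\rho)\le\mu(p_0,\rho).
$$
Suppose that $\mu(p_0,\rho)$ does not exceed
$\theta(d,\delta,p_0,\beta)\wedge\theta(d,\delta,q_0,\beta)$. Then (i),
used with $(q_0,\beta)$, yields an $E_{q,p,\beta}$-admissible strong
solution, and (ii), used with $(p_0,\beta)$, yields its uniqueness. The
solution is the same for all sets of parameters satisfying the smallness
condition. As in \cite{Kr}, the thresholds are not computed.

Two assumptions of \cite{Kr} are dropped here. One is the uniform
nondegeneracy of the mollifications of $\sigma$. The other, imposed when
$\cB\ne0$, is the smallness of the spatial Morrey norms of
$D\sigma(t,\cdot)$ and $b(t,\cdot)$ uniformly in $t$. We do not treat
the differentiability of solutions in $x_0$, which is a separate theorem
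in \cite{Kr}.
\end{remark}

Strong solutions for irregular drifts go back to A.K.~Zvonkin \cite{Zv}
and A.Yu.~Veretennikov \cite{Ve}. For constant $\sigma$, subcritical
Lebesgue drifts were treated by N.V.~Krylov and M.~R\"ockner \cite{KR}.
Critical ones were treated by L.~Beck, F.~Flandoli, M.~Gubinelli, and
M.~Maurelli \cite{BFGM} for almost all $x_0$, and by M.~R\"ockner and
G.~Zhao \cite{RZ} for all $x_0$. The method of \cite{RZ}, compactness in
Wiener--Sobolev spaces, was extended to form-bounded drifts by
D.~Kinzebulatov and K.R.~Madou \cite{KM} and to equations without drift
by S.E.~Boutiah and D.~Kinzebulatov \cite{BK}. Recently D.~Luo and G.~Zhao
\cite{LZ} simplified it and allowed both $b$ and $D\sigma$ to be
form-bounded. In the last three papers the smallness condition is imposed
at almost every fixed time, which does not cover the space-time Morrey
class (see the introduction to Chapter 6 of \cite{Kr}).

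For that class the only proof known to us is the one in \cite{Kr}. It
starts by constructing a weakly unique Markov solution and estimating its
evolution family by means of Harnack's inequality and trace theorems. The
Wiener chaos expansion of $f(x_t)$ is then shown to converge to $f(x_t)$
with the help of an energy estimate for the derivative of the flow, which
relies on the parabolic Adams theorem. The case $\cB\ne0$ takes a further
argument.

We compare two smooth approximating equations directly. Kill the pair of
their solutions at a rate proportional to the square of the maximal
function of $|D\sigma|+|b|$. The transition operator of the killed pair
turns out to be a contraction in $L_2(\bR^{2d})$ with the weight
$(\varepsilon^2+|x-y|^2)^{-\kappa/2}$. This is proved in Section
\ref{two} by integration by parts, and no smallness is involved. For
large $\kappa$ it means that two solutions starting $\varepsilon$ apart
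stay close unless they are killed. The Morrey condition enters only
through estimates for a single diffusion, found in Section \ref{one},
which control the killing. As a result suitable approximations form a
Cauchy sequence (Section \ref{exist}). Uniqueness follows from It\^o's
formula and Girsanov's theorem (Section \ref{uniq}). Besides textbook
facts we use one outside result, a weighted $L_p$-estimate of H.~Dong and
D.~Kim \cite{DK} for operators without lower-order terms. The proof in
\cite{Kr} also depends on \cite{DK}, through \cite{KrM}.

Several ideas below are borrowed. Removing the derivative of $b$ by
integration by parts in an energy estimate is done, for the linearized
flow, in \cite{BFGM}, \cite[Section 6.5]{Kr}, and \cite{LZ}. A related
link between expansion and dissipation along the noise fields appears in
\cite{BBP}. Differences of coefficients along two trajectories are
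estimated by maximal functions in \cite{CD} and \cite{Zh}. Section
\ref{one} adapts known arguments. The uniqueness proof is a version of
``Wiener uniqueness'' (\cite{LR}, \cite{Ma}, \cite{FNO}) and takes the
place of A.S.~Cherny's argument \cite{Ch}. What we believe to be new is
Theorem \ref{contr} and the construction based on it.

A few words on notation. Repeated indices are summed, $|\cdot|$ is the
Euclidean norm of a vector or an array, $B_r=B_r(0)$, and $C_r=C_r(0,0)$.
A norm with several entries means the sum of their norms. By
$C_b^\infty$ we denote the smooth functions which are bounded along with
each derivative. By $f^{(n)}$ we denote the mollification of $f$ in
$(t,x)$ with a standard nonnegative kernel of radius $1/n$. We also set
$$
Mf(t,x)=\sup_{r\le1}\fint_{B_r(x)}|f(t,y)|\,dy .
$$
The letter $N$ stands for constants that vary from line to line.

\section{Preliminary estimates}\label{one}

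Fix $p_0\in(2,d+2]$ and $\beta\in(1,2)$. One scale of norms will be
enough for us:
$$
\|f\|_\gamma:=\|f\|_{E_{p_0/\gamma,\,p_0/\gamma,\,\gamma}},\qquad
0<\gamma<p_0 .
$$
Thus the norm in \eqref{adm} is $\|f\|_\beta$, and
$\mu(p_0,1)=\|\,|D\sigma|+|b|\,\|_1$. Mollification does not increase
these norms. Allowing radii up to any other fixed number gives equivalent
norms. By the definition and H\"older's inequality, $\|f\|_\gamma$
decreases in $\gamma$ and
\begin{equation}\label{holder}
\begin{gathered}
\|fg\|_{\alpha+\gamma}\le\|f\|_\alpha\|g\|_\gamma,\qquad
\|\,|f|^{\alpha/\gamma}\|_\alpha=\|f\|_\gamma^{\alpha/\gamma},\\
\|f\|_1\le N(d)\|f\|_{L_{d+2}(\bR^{d+1})}.
\end{gathered}
\end{equation}

\begin{remark}\label{borel}
Let $\gamma\ge1$ and let a finite measure $\nu$ on $\bR^{d+1}$ satisfy
$\int f\,d\nu\le K\|f\|_\gamma$ for nonnegative $f\in C_b^\infty$. By the
last inequality in \eqref{holder}, $\nu$ is absolutely continuous.
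Applying Fatou's lemma to $f^{(n)}$, we get the same estimate for all
Borel $f\ge0$.
\end{remark}

Part (ii) of the next lemma is an Adams type embedding, proved by
L.I.~Hedberg's method (\cite{He}, \cite{Ad}, \cite{CF}).

\begin{lemma}\label{emb}
(i) We have $\|Mf\|_1\le N(d,p_0)\|f\|_1$.

(ii) Let $1<\gamma<p_0$, $u\in C_b^\infty$, and
$U=\|\partial_tu,D^2u,u\|_\gamma$. Then, with $N=N(d,p_0,\gamma)$,
$$
\|Du\|_{\gamma-1}\le NU,\qquad \sup|u|\le NU\ \text{ if }\gamma<2,\qquad
\|u\|_{\gamma-2}\le NU\ \text{ if }\gamma>2 .
$$
\end{lemma}

Proof. (i) By translation it suffices to look at $C_r$, $r\le1$. There
$$
Mf(t,x)\le M(fI_{|x|<2r})(t,x)
+N\sum_{j\ge1,\ 2^jr\le4}\ \fint_{B_{2^jr}}|f(t,y)|\,dy .
$$
The averaged $L_{p_0}(C_r)$-norm of the first term is at most
$Nr^{-1}\|f\|_1$ by the Hardy--Littlewood theorem. That of the $j$th term
is at most
$$
\Big(4^j\fint_{C_{2^jr}}|f|^{p_0}\Big)^{1/p_0}
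\le N2^{j(2/p_0-1)}r^{-1}\|f\|_1 ,
$$
and these bounds are summable since $p_0>2$.

(ii) Put $F=u-\partial_tu-\Delta u$ and normalize $u$ so that
$\|F\|_\gamma=1$. If $\Phi$ is the heat kernel, then
$$
u(t,x)=\int_0^\infty\!\!\int_{\bR^d}e^{-s}\Phi(s,y)F(t+s,x+y)\,dyds .
$$
For $k=0,1$ the function $e^{-s}|D^k\Phi|$ is dominated by
$N(\sqrt s+|y|)^{-d-k}$ in $C_1$ and decays exponentially outside $C_1$.
Hence, with $\alpha=2-k$ and
$\bM F(t,x)=\sup_{r\le1}\fint_{C_r(t,x)}|F|$,
$$
|D^ku|\le N+N\sum_{j\ge0}2^{-j\alpha}\min(\bM F,2^{j\gamma}).
$$
The right-hand side is bounded if $\gamma<\alpha$. It is at most
$N(1+\bM F)^{1-\alpha/\gamma}$ if $\gamma>\alpha$. In view of
\eqref{holder}, it remains to check that $\|\bM F\|_\gamma\le N$. This
follows from the Hardy--Littlewood theorem, because
$\bM F\le r^{-\gamma}+\bM(FI_{C_{2r}})$ on $C_r$. \qed

\medskip
Set $\cL_0=\partial_t+(1/2)a^{ij}D_{ij}$. The following is the case of
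Theorem 6.3 of \cite{DK} in which the norm is unmixed and there are no
lower-order terms, with the direction of time reversed.

\begin{theorem}[Dong--Kim]\label{DK}
Let $p\in(1,\infty)$ and let $\omega$ be a weight on $\bR^{d+1}$ whose
Muckenhoupt $A_p$-constant relative to parabolic cylinders is at most
$K$. There are positive $\theta_0,\lambda_0,N$, depending only on
$d,\delta,p,K$, for which the following holds. Suppose that $a$ is
$\bS_\delta$-valued and
$$
\fint_{C_r(s,y)}\Big|a(t,x)-\fint_{B_r(y)}a(t,z)\,dz\Big|\,dxdt\le\theta_0
$$
for all $r\le1$ and $(s,y)$. Then, for $v\in C_0^\infty(\bR^{d+1})$ and
$\lambda\ge\lambda_0$,
$$
\|\partial_tv,D^2v,\sqrt\lambda Dv,\lambda v\|_{L_p(\omega)}
\le N\|\cL_0v-\lambda v\|_{L_p(\omega)} .
$$
\end{theorem}

We derive from it an a priori estimate of the type found in \cite{KrM}.

\begin{lemma}\label{apriori}
Let $\gamma\in(1,p_0)$, $\gamma\ne2$. There is
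$\theta_1(d,\delta,p_0,\gamma)>0$ with the following property. Let
$a,b,e,c,u\in C_b^\infty$, let $a$ be $\bS_\delta$-valued, and let
$$
\|Da\|_1+\|b\|_1+\|c\|_2\le\theta_1,\qquad c=0\ \text{ if }\gamma<2 .
$$
Suppose that $u=0$ for $t\ge T>0$, and set
$f=\cL_0u+(b^i+e^i)D_iu+cu$. Then
$$
\|I_{t\ge0}(\partial_tu,D^2u,u)\|_\gamma+\|I_{t\ge0}Du\|_{\gamma-1}
+I_{\gamma<2}\sup_x|u(0,x)|\le N\|f\|_\gamma ,
$$
where $N$ depends only on $d,\delta,p_0,\gamma,T$, and a bound for $|e|$.
\end{lemma}

Proof. Put $p=p_0/\gamma$ and $v=e^{\lambda t}u\in C_b^\infty$. For $r\le1$
the weight
$$
\omega=\big(1+(|x|+\sqrt{|t|})/r\big)^{-d-1}
$$
is in $A_1\subset A_p$, with a constant depending only on $d$, because
$d+1$ is less than the parabolic dimension $d+2$. Also
$\omega\ge3^{-d-1}$ on $C_r$. Fix $\zeta\in C_0^\infty(\bR^{d+1})$ equal to
one on $C_1$. Summing over dyadic shells we find, for any $F$,
$$
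\int_{\operatorname{supp}\zeta}|F|^p\omega
\le N\|F\|_\gamma^p\sum_{j\ge0}2^{-j(d+1)}(2^jr)^{d+2-p_0}
\le Nr^{d+2-p_0}\|F\|^p_\gamma .
$$
By Poincar\'e's inequality the oscillation of $a$ in Theorem \ref{DK} is
at most $N\theta_1$. Apply that theorem to $\zeta v$ with
$\lambda\ge\lambda_0\vee1$, and then vary $r$ and the origin. This gives
$$
U:=\|\partial_tv,D^2v,\sqrt\lambda Dv,\lambda v\|_\gamma
\le N\|\cL_0v-\lambda v,\,Dv,\,v\|_\gamma .
$$
Here $\cL_0v-\lambda v=e^{\lambda t}f-(b^i+e^i)D_iv-cv$. By \eqref{holder}
and Lemma \ref{emb},
$$
\|b^iD_iv\|_\gamma\le\|b\|_1\|Dv\|_{\gamma-1}\le N\theta_1U,
$$
and, if $\gamma>2$, also
$\|cv\|_\gamma\le\|c\|_2\|v\|_{\gamma-2}\le N\theta_1U$. Thus
$$
U\le Ne^{\lambda T}\|f\|_\gamma
+N\big(\theta_1+(1+\sup|e|)\lambda^{-1/2}\big)U
$$
with $N=N(d,\delta,p_0,\gamma)$. We absorb the last term by taking
$\theta_1$ small and $\lambda$ large, and use Lemma \ref{emb} (ii) once
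more. \qed

\begin{theorem}\label{onepoint}
There is $\theta_2(d,\delta,p_0,\beta)>0$ with the following property.
Let $\sigma,b,\cB,c\in C_b^\infty$, $c\ge0$, and suppose that each of
$\|D\sigma\|_1$, $\|b\|_1$, $\|c\|_2$ is at most $\theta_2$. Then the
solution $X_t(x)$ of \eqref{sde} starting from $x$ satisfies
\begin{equation}\label{occ}
E\int_0^Tf(t,X_t(x))\,dt\le N\|f\|_\beta
\quad\text{for all Borel }f\ge0,
\end{equation}
\begin{equation}\label{exp}
\int_{B_1}E\exp\Big(\int_0^Tc(t,X_t(x))\,dt\Big)\,dx\le N,
\end{equation}
where $N$ depends only on $d,\delta,p_0,\beta,T$, and a bound for
$\|h\|_{L_2}$.
\end{theorem}

Proof. Let $y_s$ be the diffusion with generator $\cL=\cL_0+b^iD_i$, and let
$E_{t,x}$ refer to the condition $y_t=x$. Take
$\zeta\in C_0^\infty(-1,T+1)$ with $I_{[0,T]}\le\zeta\le1$ and a
nonnegative $f\in C_b^\infty$. By the classical theory the functions
$$
u_1(t,x)=E_{t,x}\int_t^\infty(\zeta f)(s,y_s)\,ds,
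$$
$$
u_2(t,x)=E_{t,x}\exp\Big(2\int_t^\infty(\zeta c)(s,y_s)\,ds\Big)-1
$$
are in $C_b^\infty$, vanish for $t\ge T+1$, and satisfy
$\cL u_1=-\zeta f$ and $\cL u_2+2\zeta cu_2=-2\zeta c$.

Lemma \ref{apriori} with $\gamma=1+\beta/2\in(\beta,2)$, applied to $u_1$,
and Remark \ref{borel} give
$$
E_{0,x}\int_0^Tf(t,y_t)\,dt\le N\|f\|_\gamma
$$
for Borel $f\ge0$. Replace $f$ with $f^{\gamma/\beta}$ and use
\eqref{holder}. We see that $\int_0^Tf(t,y_t)\,dt$ has
$L_{\gamma/\beta}(P_{0,x})$-norm at most $N\|f\|_\beta$. Next, Lemma
\ref{apriori} with $\gamma=1+p_0/2\in(2,p_0)$ gives
$$
\int_{B_1}u_2(0,x)\,dx\le\int_{C_1}\big(|u_2|+|\partial_tu_2|\big)\le N .
$$

By Girsanov's theorem the law of $X_\cdot(x)$ on $[0,T]$ has a density
with respect to that of $y_\cdot$. Each moment of this density is bounded
in terms of its order, $\delta$, and $\|h\|_{L_2}$. Now \eqref{occ} and
\eqref{exp} follow from H\"older's inequality. \qed

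\section{An estimate for the two-point motion. Smooth coefficients}
\label{two}

In this section $\sigma_1,\sigma_2,b_1,b_2\in C_b^\infty$, and the
matrices $\sigma_m\sigma_m^*$ are $\bS_\delta$-valued. Let $X^m_t(x)$,
$m=1,2$, be the solutions of the Stratonovich equations
$$
dX^m_t=\sigma_m(t,X^m_t)\circ dW_t+b_m(t,X^m_t)\,dt,\qquad X^m_0=x,
$$
with a common Wiener process $W$ of any dimension. The generator of the
pair $(X^1,X^2)$ is
$$
L=\tfrac12S_kS_k+b_1^i(t,x)D_{x^i}+b_2^i(t,y)D_{y^i},\qquad
S_k=\sigma_1^{ik}(t,x)D_{x^i}+\sigma_2^{ik}(t,y)D_{y^i}.
$$
We write $Sv=(S_kv)$. Fix $\varepsilon\in(0,1]$ and $\kappa>0$, and define
$$
z=x-y,\qquad r=(\varepsilon^2+|z|^2)^{1/2},\qquad\omega=r^{-\kappa},
$$
$$
H=M\big(|D\sigma_1|+|D\sigma_2|+|b_1|+|b_2|\big),
$$
$$
G(t,x,y)=1+H(t,x)+H(t,y)
+\varepsilon^{-1}\big(|\sigma_1-\sigma_2|+|b_1-b_2|^{1/2}\big)(t,y).
$$
Integrals with no domain shown are taken over $\bR^{2d}$. Constants in
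this section depend only on $d,\delta,\kappa$.

\begin{theorem}\label{contr}
There is $N_0=N_0(d,\delta,\kappa)$ such that, for any $T>0$ and any open
$\Gamma\subset\bR^{2d}$, the function
$$
u(x,y)=E\,I_\Gamma\big(X^1_T(x),X^2_T(y)\big)
\exp\Big(-N_0\int_0^TG^2\big(t,X^1_t(x),X^2_t(y)\big)\,dt\Big)
$$
satisfies
$$
\int u^2\omega\le\int_\Gamma\omega .
$$
\end{theorem}

The theorem is a quick consequence of the following inequality, in which
$t$ is fixed and omitted.

\begin{lemma}\label{static}
For any nonnegative $v$ in the Schwartz class on $\bR^{2d}$,
$$
\Big|\int\omega Lv\Big|\le NQ,\qquad\text{where}\quad
Q:=\int\omega\big(G|Sv|+G^2v\big).
$$
\end{lemma}

Proof. {\em Step 1. Curves from $y$ to $x$}. Let $\langle\cdot\rangle$
denote the average over $s\in[0,1]$ and over the ball $|U|\le1$ of
$d\times d$-matrices. Put
$$
J=sI+s(1-s)U,\qquad J'=\partial_sJ,\qquad\xi=y+Jz .
$$
The operator norm of $J$ is at most one. For smooth $f$ and $0<|z|\le1$
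we have
\begin{equation}\label{curves}
f(x)-f(y)=\big\langle(J'z)^j(D_jf)(\xi)\big\rangle,\qquad
\big\langle|f(\xi)|\big\rangle\le N\big(Mf(x)+Mf(y)\big).
\end{equation}
The equality holds because $\xi$ runs from $y$ to $x$. To get the
inequality, fix $s\in(0,1/2]$. As $U$ varies, $\xi$ stays within distance
$2s|z|$ of $y$ and has a density bounded by $N(s|z|)^{-d}$. Hence the
average of $|f(\xi)|$ over $U$ is at most $NMf(y)$. For $s>1/2$ the same
is true with $x$ and $1-s$ in place of $y$ and $s$.

Set $\Lambda=\sigma_1(x)-\sigma_2(y)$. By \eqref{curves} if $|z|\le1$, and
by the boundedness of $\sigma_m$ otherwise,
\begin{equation}\label{Lam}
|\Lambda|\le NGr .
\end{equation}

{\em Step 2. Integration by parts}. Call a smooth array-valued function
$\chi(x,y)$ {\em tame\/} if $|\chi|\le N$ and $|S\chi|\le NG$. Products of
tame functions are tame, and $\sigma_1(x)$, $\sigma_2(y)$ are tame. Since
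$S_kz^i=\Lambda^{ik}$, it follows from \eqref{Lam} that $z/r$ is tame and
that $|S\omega|\le NG\omega$. Moreover, the divergences of the fields
$S_k$ form a vector of length at most $NG$. Integrating by parts we
obtain
\begin{equation}\label{diff}
\Big|\int\omega S_kS_kv\Big|\le N\int\omega G|Sv|\le NQ .
\end{equation}
In the same way, for tame $\chi=(\chi^k)$ and $\phi\in C_b^\infty(\bR^{2d})$,
\begin{equation}\label{ibp}
\Big|\int\omega v\chi^kS_k\phi\Big|
\le N\int_{\operatorname{supp}\chi}\omega|\phi|\big(|Sv|+Gv\big).
\end{equation}
The dimension of $W$ does not enter here, since the matrix $(S_k\chi^l)$
has rank at most $2d$, so that $|S_k\chi^k|\le\sqrt{2d}\,|S\chi|$.

{\em Step 3. The drift}. The first-order part of $L$ contributes to
$\int\omega Lv$ the quantity
$$
-\int\omega v\Big[\dv b_1(x)+\dv b_2(y)
-\kappa r^{-2}z^i(b^i_1-b^i_2)(y)
-\kappa r^{-2}z^i\big(b_1^i(x)-b_1^i(y)\big)\Big].
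$$
We show that each of the four terms gives at most $NQ$.

The matrix $\tau_1=\sigma_1^*(\sigma_1\sigma_1^*)^{-1}(x)$ is tame and
$\dv b_1(x)=\tau_1^{kj}S_k[b_1^j(x)]$. Since $|b_1(x)|\le G$, the first
term is covered by \eqref{ibp}. The second one is treated likewise. The
third term in the brackets is bounded by
$\kappa\varepsilon^{-1}|b_1-b_2|(y)\le\kappa G^2$.

For the fourth term put $\psi=\psi_0(|\Lambda|^2+|z|^2)$, where $\psi_0$ is
smooth, takes values in $[0,1]$, equals one on $[0,\delta/8]$, and vanishes
on $[\delta/4,\infty)$. The function $\psi$ is tame. Where $\psi\ne1$,
\eqref{Lam} shows that $\delta/8\le NG^2r^2$. Therefore
$$
(1-\psi)\,r^{-2}|z|\,|b_1(x)-b_1(y)|\le(1-\psi)G/r\le NG^2 .
$$

On the support of $\psi$ we have $|z|\le1$ and $|\Lambda|\le\sqrt\delta/2$.
There the matrix $\bar\sigma=\sigma_2(y)+J\Lambda$ satisfies
$\bar\sigma\bar\sigma^*\ge(\delta/4)I$, and we set
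$\tau=\bar\sigma^*(\bar\sigma\bar\sigma^*)^{-1}$. As
$S_k\xi^l=\bar\sigma^{lk}$, we have $(D_jf)(\xi)=\tau^{kj}S_k[f(\xi)]$.
Thus the equality in \eqref{curves} yields
$$
\psi r^{-2}z^i\big(b_1^i(x)-b_1^i(y)\big)
=\big\langle\chi^{ik}S_k[b_1^i(\xi)]\big\rangle,\qquad
\chi^{ik}:=\psi\,\frac{z^i}{r}\,\frac{(J'z)^j}{r}\,\tau^{kj}.
$$
The functions $\chi^{ik}$ are tame uniformly in $s$ and $U$. Apply
\eqref{ibp} for fixed $s,U$, and then average. The result is at most
$$
N\int_{|z|\le1}\omega\big\langle|b_1(\xi)|\big\rangle\big(|Sv|+Gv\big),
$$
which is at most $NQ$ by the inequality in \eqref{curves}. Together with
\eqref{diff} this proves the lemma. \qed

\medskip
{\bf Proof of Theorem \ref{contr}}. Take $F\in C_0^\infty(\bR^{2d})$ with
$0\le F\le I_\Gamma$, and take $V\in C_b^\infty(\bR^{2d+1})$ with
$V\ge N_0G^2$. Let $\hat u(t,x,y)$ be given by the Feynman--Kac formula for
the problem
$$
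\partial_t\hat u+L\hat u=V\hat u,\qquad \hat u(T,\cdot)=F .
$$
The coefficients are in $C_b^\infty$ and $F$ has compact support. So
$\hat u$ is a classical solution, although $L$ may degenerate, and
$\hat u(t,\cdot)$ is in the Schwartz class uniformly for $t\in[0,T]$. We
have
$$
\partial_t\hat u^2=|S\hat u|^2+2V\hat u^2-L(\hat u^2).
$$
By Lemma \ref{static},
$$
\int\omega L(\hat u^2)\le N\int\omega\big(2G\hat u|S\hat u|+G^2\hat u^2\big)
\le\int\omega\big(|S\hat u|^2+2N_0G^2\hat u^2\big),
$$
where the last inequality determines $N_0$. Hence $\int\omega\hat u^2$
increases in $t$, and $\int\omega\hat u^2(0,\cdot)\le\int_\Gamma\omega$.
The function $G^2$ is bounded and uniformly continuous, so we can let
$V\to N_0G^2$ uniformly. After that we let $F\uparrow I_\Gamma$. \qed

\section{Existence of strong solutions}\label{exist}

Here we prove Theorem \ref{main} (i) on an arbitrary interval $[0,T]$. The
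solutions obtained for different $T$ agree by Section \ref{uniq}. Fix a
good pair $(p_0,\beta)$. A shift and a parabolic dilation, which preserve
admissibility, allow us to assume that $x_0=0$ and $\rho=1$. By Lemma
\ref{emb} the function $g=M(|D\sigma|+|b|)$ then satisfies
$$
\|g\|_1\le N(d,p_0)\theta .
$$

{\em Step 1. Approximating equations}. Extend the probability space so that
it carries $d$-dimensional Wiener processes $w',w''$ and random points
$\eta_k$, $k\ge1$, uniformly distributed in $B_{2^{-k}}$, all independent
of each other and of $w$. Set $W=(w,w',w'')$.

The matrix $\sigma^{(n)}$ may degenerate, and the additional noise repairs
this. The matrix $a^{(n)}-\sigma^{(n)}\sigma^{(n)*}$ is nonnegative, and
therefore does not exceed $\nu_nI$, where
$\nu_n=(|\sigma|^2)^{(n)}-|\sigma^{(n)}|^2\in[0,d/\delta]$ is its trace.
Define
$$
\sigma_n=(\sigma^{(n)},\nu_nI,0)\ \text{ for even }n,\qquad
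\sigma_n=(\sigma^{(n)},0,\nu_nI)\ \text{ for odd }n .
$$
Then
$\sigma_n\sigma_n^*\ge((\delta-\nu_n)_++\nu_n^2)I\ge(\delta^2/4)I$. So
$\sigma_n\sigma_n^*$ is $\bS_{\delta_1}$-valued with
$\delta_1=\delta^2/(4d^2)$, and we use Theorems \ref{onepoint} and
\ref{contr} with $\delta_1$ in place of $\delta$. Also
$|D\sigma_n|\le N(d,\delta)|D\sigma|^{(n)}$.

Put $b_n=b^{(n)}+\cB^{(n)}$ and let $X^n_t(x)$ solve the It\^o equation
$$
dX^n_t=\sigma_n(t,X^n_t)\,dW_t+b_n(t,X^n_t)\,dt,\qquad X^n_0=x .
$$
Its Stratonovich drift is
$\check b^i_n=b^i_n-\frac12\sigma_n^{jk}D_j\sigma_n^{ik}$. Almost
everywhere we have $\sigma_n\to(\sigma,0,0)$ and $b_n\to b+\cB$. The
sequence $\check b_n$ converges almost everywhere too, since at almost
every point $\nu_n\to0$ and $D\nu_n$ stays bounded. As
$M(f^{(n)})\le(Mf)^{(n)}$,
\begin{equation}\label{dom}
M\big(|D\sigma_n|+|b_n|+|\check b_n|\big)
\le N(d,\delta)\big(g^{(n)}+h^{(n)}\big).
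\end{equation}

If $\theta$ is small enough, Theorem \ref{onepoint} applies to all $X^n$
with the same constants. Using \eqref{occ} also for $f=|b^{(n)}|$, we find
$K$ such that all processes $y_t=X^n_t(x)$, $n\ge1$, $|x|\le1$, satisfy
\begin{equation}\label{class}
E\int_0^Tf(t,y_t)\,dt\le K\|f\|_\beta\quad(f\ge0),\qquad
\sup_{t\le T}E|y_t|\le K .
\end{equation}

We need the following observation. Suppose that $f_n\to f$ (a.e.) and
$|f_n|\le N(1+g^{(n)}+h^{(n)})$. Then
\begin{equation}\label{conv}
E\int_0^T|f_n-f|(t,y_t)\,dt\to0
\quad\text{uniformly over $y_\cdot$ satisfying \eqref{class}.}
\end{equation}
Indeed, $\|(g^{(n)})^\beta\|_\beta\le\|g\|_1^\beta$ and $\beta<2$, so the
integrands are bounded in $L_\beta(dt\,dP)$. By \eqref{holder} and
\eqref{class}, for any $\alpha,R>0$ they exceed $\alpha$ on a set of
$dt\,dP$-measure at most
$$
NK\big|\{|f_n-f|>\alpha\}\cap([0,T]\times B_R)\big|^{1/(d+2)}+KT/R .
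$$
Letting $n\to\infty$ and then $R\to\infty$ we get uniform convergence in
measure, and \eqref{conv} follows.

By \eqref{conv} and the boundedness of $\sigma_n$, we can choose
$n_1<n_2<\dots$, with $n_k$ of the same parity as $k$, so that the functions
$$
q_k=|\sigma_{n_k}-\sigma_{n_{k+1}}|^2+|\check b_{n_k}-\check b_{n_{k+1}}|
$$
satisfy $E\int_0^Tq_k(t,y_t)\,dt\le8^{-k}$ whenever \eqref{class} holds.
Our approximations are
$$
Y^k_t=X^{n_k}_t(\eta_k).
$$
They satisfy \eqref{class}.

{\em Step 2. The Cauchy property}. We claim that, with $N$ independent of
$k$,
\begin{equation}\label{cauchy}
P\big(|Y^k_t-Y^{k+1}_t|>2^{-k/2}\big)\le N2^{-k},\qquad t\le T .
\end{equation}
Use Section \ref{two} for the pair $X^{n_k},X^{n_{k+1}}$ with
$\varepsilon=2^{-k}$ and $\kappa=12d+8$, and put
$$
A=N_0\int_0^TG^2(s,Y^k_s,Y^{k+1}_s)\,ds .
$$
By \eqref{dom} and the assumption $h\in L_2$,
$$
A\le N+\int_0^T\big(c(s,Y^k_s)+c(s,Y^{k+1}_s)\big)\,ds
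+N\varepsilon^{-2}\int_0^Tq_k(s,Y^{k+1}_s)\,ds=:N+A_1+A_2,
$$
where $c=N(d,\delta)(g^{(n_k)}+g^{(n_{k+1})})^2\in C_b^\infty$. We have
$\|c\|_2\le N(d,\delta,p_0)\theta^2$, so for small $\theta$ estimate
\eqref{exp} holds with $2c$ in place of $c$. The densities of $\eta_k$ and
$\eta_{k+1}$ are at most $N\varepsilon^{-d}$. The Cauchy--Schwarz
inequality thus gives $Ee^{A_1}\le N\varepsilon^{-d}$. Furthermore,
$EA_2\le N\varepsilon$ by the choice of $n_k$. By Chebyshev's inequality
there is $N_1$, independent of $k$, such that
\begin{equation}\label{kill}
P\big(e^A>N_1\varepsilon^{-d-1}\big)\le N\varepsilon .
\end{equation}

Now let
$\Gamma=\{|x-y|>\sqrt\varepsilon,\ |x|<1/\varepsilon,\ |y|<1/\varepsilon\}$,
so that $\int_\Gamma\omega\le N\varepsilon^{-\kappa/2-2d}$. The density of
$(\eta_k,\eta_{k+1})$ does not exceed $N\varepsilon^{\kappa-2d}\omega$.
Hence Theorem \ref{contr}, with $t$ in place of $T$, gives
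$$
E\,I_\Gamma(Y^k_t,Y^{k+1}_t)e^{-A}
\le\big(Eu^2(\eta_k,\eta_{k+1})\big)^{1/2}
\le N\Big(\varepsilon^{\kappa-2d}\int_\Gamma\omega\Big)^{1/2}
\le N\varepsilon^{d+2}.
$$
Combining this with \eqref{kill} we get
$P((Y^k_t,Y^{k+1}_t)\in\Gamma)\le N\varepsilon$. By \eqref{class}, each of
$Y^k_t,Y^{k+1}_t$ lies outside $B_{1/\varepsilon}$ with probability at most
$K\varepsilon$. This proves \eqref{cauchy}.

{\em Step 3. Passage to the limit}. By \eqref{cauchy} and the
Borel--Cantelli lemma, for each $t\le T$ the limit $x_t=\lim_kY^k_t$ exists
(a.s.). Where it does not exist we set $x_t=0$. By Remark \ref{borel} and
Fatou's lemma, $x_\cdot$ satisfies \eqref{class}. For fixed $m$ write
\begin{multline*}
|b_{n_k}(t,Y^k_t)-(b+\cB)(t,x_t)|\le|b_{n_k}-b_m|(t,Y^k_t)\\
+|b_m(t,Y^k_t)-b_m(t,x_t)|+|b_m-b-\cB|(t,x_t).
\end{multline*}
The middle term tends to zero in $L_1(dt\,dP)$ as $k\to\infty$, because
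$b_m$ is bounded and continuous. The other two are small in $L_1(dt\,dP)$
for large $m,k$ by \eqref{conv}. The same argument and boundedness show
that $\sigma_{n_k}(t,Y^k_t)\to(\sigma(t,x_t),0,0)$ in $L_2(dt\,dP)$. Since
$\eta_k\to0$, equation \eqref{sde} holds (a.s.) for each $t\le T$. Its
right-hand side is a continuous modification of $x_t$, and this
modification is a $(p_0,\beta)$-admissible solution.

Passing to the limit along even $k$, we see that $x_t$ is (a.s.) a function
of $w_{\cdot\wedge t}$ and $(w',\eta_2,\eta_4,\dots)$. Along odd $k$, it is
a function of $w_{\cdot\wedge t}$ and $(w'',\eta_1,\eta_3,\dots)$. These
three objects are independent. By Fubini's theorem $x_t$ is (a.s.) a
function of $w_{\cdot\wedge t}$ alone. So the solution is strong and is
defined on the original probability space.

Finally, take any other good pair. After the corresponding dilation,
Theorem \ref{onepoint} for that pair applies to the same processes $X^n$.
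Estimate \eqref{occ} passes to the limit by Remark \ref{borel}. Hence
$x_\cdot$ is admissible for every good pair. \qed

\section{Uniqueness}\label{uniq}

We prove Theorem \ref{main} (ii) on $[0,T]$. Let $(p_0,\beta)$ be a good
pair, again with $\rho=1$. Let $x_t$ be any $(p_0,\beta)$-admissible
solution, and let $x^*_t$ be the strong solution from Section \ref{exist}
with the same $w$.

Take a bounded Borel nonrandom $\ell:\bR\to\bR^{d_1}$, a number $K>0$, and
$f\in C_0^\infty((0,T)\times\bR^d)$. Define
$$
\phi=\ell-\sigma^*a^{-1}\cB I_{|\cB|>K},\qquad
e=\cB+\sigma\phi=\cB I_{|\cB|\le K}+\sigma\ell,
$$
$$
Z_K=\exp\Big(\int_0^T\phi(t,x_t)\,dw_t
-\frac12\int_0^T|\phi(t,x_t)|^2\,dt\Big).
$$
The last integral is bounded by a constant, so $EZ_K=1$ and $Z_K$ has all
moments. Under the measure $Z_K\,dP$ the process $x_t$ has drift $b+e$,
and $e$ is bounded.

Let $u_n\in C_b^\infty$ be the classical solution of
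$$
\partial_tu_n+\tfrac12a^{(n)ij}D_{ij}u_n+(b+e)^{(n)i}D_iu_n=-f
$$
that vanishes for $t\ge T$. By It\^o's formula
\begin{equation}\label{ito}
EZ_K\int_0^Tf(t,x_t)\,dt=u_n(0,x_0)+EZ_K\int_0^TR_n(t,x_t)\,dt,
\end{equation}
where
$$
R_n=\tfrac12(a-a^{(n)})^{ij}D_{ij}u_n+\big(b+e-(b+e)^{(n)}\big)^iD_iu_n .
$$

Set $\gamma=(1+\beta)/2$. For small $\theta$, which is our last restriction
on it, Lemma \ref{apriori} and \eqref{holder} show that the norms
$$
\|I_{t\ge0}D^2u_n\|_\gamma,\qquad\|I_{t\ge0}Du_n\|_{\gamma-1},\qquad
\|I_{t\ge0}|R_n|^{\beta/\gamma}\|_\beta
$$
are bounded in $n$. By admissibility, $D^2u_n(t,x_t)$ and $Du_n(t,x_t)$ are
bounded in $L_1(dt\,dP)$, and $R_n(t,x_t)$ is bounded in
$L_{\beta/\gamma}(dt\,dP)$. Admissibility also implies that the
coefficients of $D^2u_n$ and $Du_n$ in $R_n(t,x_t)$ tend to zero
$dt\,dP$-a.e. So $R_n(t,x_t)\to0$ in measure, and hence in $L_s(dt\,dP)$
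for $1<s<\beta/\gamma$. By H\"older's inequality the last term in
\eqref{ito} tends to zero.

Thus the left-hand side of \eqref{ito} equals $\lim_nu_n(0,x_0)$, which is
the same for all $(p_0,\beta)$-admissible solutions. As $K\to\infty$ we have
$\int h^2I_{h>K}\,dt\to0$, so that $Z_K$ converges in $L_1(P)$ to
$$
Z^\ell=\exp\Big(\int_0^T\ell\,dw_t-\frac12\int_0^T|\ell|^2\,dt\Big).
$$
It follows that
$$
EZ^\ell\int_0^Tf(t,x_t)\,dt=EZ^\ell\int_0^Tf(t,x^*_t)\,dt .
$$
The paths are continuous and $f$ is arbitrary. Therefore
$EZ^\ell\varphi(x_t)=EZ^\ell\varphi(x^*_t)$ for all $t\le T$ and
$\varphi\in C_0^\infty(\bR^d)$. The linear span of the variables $Z^\ell$ is
dense in $L_2(\cF^w_T)$, and $x^*_t$ is $\cF^w_T$-measurable. Hence
$$
E\big(\varphi(x_t)\mid\cF^w_T\big)=\varphi(x^*_t).
$$
Using this for $\varphi$ and for $\varphi^2$ we obtain
$$
E\big(\varphi(x_t)-\varphi(x^*_t)\big)^2
=E\varphi^2(x_t)-E\varphi^2(x^*_t)=0 .
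$$
So $x_t=x^*_t$ (a.s.) for each $t$, and by continuity for all $t$ at once.
This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ad} D.R. Adams, A note on Riesz potentials, Duke Math. J.,
Vol. 42 (1975), 765--778.

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli, and M. Maurelli,
Stochastic ODEs and stochastic linear PDEs with critical drift:
regularity, duality and uniqueness, Electron. J. Probab., Vol. 24 (2019),
No. 136, 1--72.

\bibitem{BBP} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith,
A regularity method for lower bounds on the Lyapunov exponent for
stochastic differential equations, Invent. Math., Vol. 227 (2022),
429--516.

\bibitem{BK} S.E. Boutiah and D. Kinzebulatov, Strong solutions of SDEs
with critical discontinuities in diffusion coefficients, arXiv:2608.28528.

\bibitem{Ch} A.S. Cherny, On the uniqueness in law and the pathwise
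uniqueness for stochastic differential equations, Theory Probab. Appl.,
Vol. 46 (2002), 406--419.

\bibitem{CF} F. Chiarenza and M. Frasca, Morrey spaces and
Hardy--Littlewood maximal function, Rend. Mat. Appl. (7), Vol. 7 (1987),
273--279.

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results
for the DiPerna--Lions flow, J. Reine Angew. Math., Vol. 616 (2008), 15--46.

\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and
parabolic equations with $A_p$ weights, Trans. Amer. Math. Soc., Vol. 370
(2018), 5081--5130.

\bibitem{FNO} E. Fedrizzi, W. Neves, and C. Olivera, On a class of
stochastic transport equations for $L^2_{\rm loc}$ vector fields, Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5), Vol. 18 (2018), 397--419.

\bibitem{He} L.I. Hedberg, On certain convolution inequalities, Proc.
Amer. Math. Soc., Vol. 36 (1972), 505--510.

\bibitem{KM} D. Kinzebulatov and K.R. Madou, Strong solutions of SDEs with
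singular (form-bounded) drift via R\"ockner--Zhao approach, Stoch. Dyn.,
Vol. 24 (2024), Paper No. 2450050.

\bibitem{KrM} N.V. Krylov, On parabolic equations in Morrey spaces with
VMO $a$ and Morrey $b,c$, arXiv:2304.03736.

\bibitem{Kr} N.V. Krylov, ``Stochastic It\^o Equations and Parabolic
Second-Order Equations with Singular Drift'', arXiv:2605.03236.

\bibitem{KR} N.V. Krylov and M. R\"ockner, Strong solutions of stochastic
equations with singular time dependent drift, Probab. Theory Related
Fields, Vol. 131 (2005), 154--196.

\bibitem{LR} Y. Le Jan and O. Raimond, Integration of Brownian vector
fields, Ann. Probab., Vol. 30 (2002), 826--873.

\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for
critical SDEs, arXiv:2610.41128.

\bibitem{Ma} M. Maurelli, Wiener chaos and uniqueness for stochastic
transport equation, C. R. Math. Acad. Sci. Paris, Vol. 349 (2011),
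669--672.

\bibitem{RZ} M. R\"ockner and G. Zhao, SDEs with critical time dependent
drifts: strong solutions, Probab. Theory Related Fields, Vol. 192 (2025),
1071--1111.

\bibitem{Ve} A.Yu. Veretennikov, On strong solutions and explicit formulas
for solutions of stochastic integral equations, Mat. Sb., Vol. 111 (1980),
434--452.

\bibitem{Zh} X. Zhang, Stochastic homeomorphism flows of SDEs with
singular drifts and Sobolev diffusion coefficients, Electron. J. Probab.,
Vol. 16 (2011), 1096--1116.

\bibitem{Zv} A.K. Zvonkin, A transformation of the phase space of a
diffusion process that removes the drift, Mat. Sb., Vol. 93 (1974),
129--149.

\end{thebibliography}

\end{document}
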